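\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\e}{\mathbf e}
\newcommand{\Borch}{\mathbf B}
\newcommand{\br}[1]{\langle #1\rangle}
\newenvironment{psmallmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\begin{document}

\title{The Mathieu moonshine products via torsion values of Jacobi forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F46, 11F50, 11F22}
\keywords{Borcherds products, Mathieu moonshine, twisted elliptic genera, Klein forms}

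\begin{abstract}
Cheng and Duncan attached an infinite product $\Phi_g$ to every element $g$ of the Mathieu group $M_{24}$. Wang and Williams showed, with the help of a computer, that $\Phi_g$ is a meromorphic Borcherds product on $U(N)\oplus U\oplus A_1$, where $N$ is the level of $g$. We give a short proof that needs no computer. A periodicity reduces all the divisors to the expansions of the twisted genera at the cusp $0$ and eleven further coefficients, and these are read off from torsion values of $\wp$ and $\vartheta/\eta^3$. The proof also corrects the result for the class $12B$: the form $\Phi_g$ has a meromorphic square root exactly when all exponents in the cycle shape of $g$ are even.
\end{abstract}

\maketitle

\section{Introduction}

Mathieu moonshine began with the discovery by Eguchi, Ooguri and Tachikawa \cite{EOT11} that degrees of representations of $M_{24}$ occur in the elliptic genus of a $K3$ surface. The twists of this genus by the elements of $M_{24}$ were found in \cite{Che10,GHV10a,GHV10b,EH11}, and Gannon \cite{Gan16} showed that they come from a module.

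Let $g\in M_{24}$ act on $24$ points with cycle shape $\prod t^{b_t}$. We write $\chi(g)=b_1$ for its number of fixed points, $n$ for its order, $h$ for the length of its shortest cycle, and $N=nh$ for its \emph{level}. Put $\e(x)=e^{2\pi ix}$, $q=\e(\tau)$, $\zeta=\e(z)$ and $s=\e(\omega)$. The twisted elliptic genus of $g$ is the weak Jacobi form of weight $0$ and index $1$
\begin{equation}\label{eq:genus}
\phi_g=\frac{\chi(g)}{12}\,\phi_{0,1}+\tilde T_g\,\phi_{-2,1}=\sum_{l,r}c_g(4l-r^2)q^l\zeta^r,
\end{equation}
where $\tilde T_g$ is the modular form of weight $2$ recalled in \S\ref{sec:M24}. Following an idea of Cheng \cite{Che10}, Cheng and Duncan \cite{CD12} defined
\begin{equation}\label{eq:product}
\Phi_g=q\zeta s\prod_{(l,r,m)>0}\exp\Big(-\sum_{k=1}^\infty\frac{c_{g^k}(4lm-r^2)}{k}\,(q^l\zeta^rs^m)^k\Big).
\end{equation}
A triple is positive here if the first nonzero entry of $(m,l,-r)$ is positive.

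\begin{conjecture}[{\cite[Conjecture 4.1]{CD12}}]\label{conj}
Every $\Phi_g$ is a Siegel modular form, with a multiplier, for the group $\Gamma_0^{(2)}(N)$ of matrices $\begin{psmallmatrix}A&B\\C&D\end{psmallmatrix}\in\Sp_4(\ZZ)$ with $C\equiv0\bmod N$.
\end{conjecture}

For $g=1$ the product is Igusa's cusp form of weight $10$ \cite{GN97}. Products of higher level were constructed by Aoki--Ibukiyama \cite{AI05} and Cl\'ery--Gritsenko \cite{CG11}. Raum \cite{Rau13} settled the conjecture for prime power levels, and Persson--Volpato \cite{PV14} and Govindarajan--Samanta \cite{GS21} treated all classes. The most precise result is due to Wang and Williams \cite[Theorem 1.3]{WW}, who identified $\Phi_g$ with a single Borcherds product. We reprove their theorem, with one correction.

\begin{theorem}\label{mth}
Let $g\in M_{24}$ have cycle shape $\prod t^{b_t}$ and level $N$. The vector-valued modular form attached to the family $(\phi_{g^d})_{d|N}$ has integral principal part, and its Borcherds product on $U(N)\oplus U\oplus A_1$ is $\Phi_g$. Thus $\Phi_g$ is a single-valued meromorphic Siegel modular form of weight $\frac12\sum b_t-2$ for $\Gamma_0^{(2)}(N)$, with a character. Its divisor is given in Appendix A. Moreover:
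\begin{enumerate}
\item $\Phi_g$ has no poles exactly when $N\le4$, that is, for the classes $1A$, $2A$, $2B$, $3A$, $4B$;
\item $\Phi_g$ is the square of a meromorphic function on $\HH_2$ exactly when every $b_t$ is even, that is, for the classes $1A$, $2A$, $2B$, $3A$, $3B$, $4A$, $4B$, $4C$, $5A$, $6A$, $6B$, $10A$, $11A$, $12B$.
\end{enumerate}
\end{theorem}

The class $12B$ is absent from the list (2) in \cite{WW}. This is caused by two incorrect entries in the tables there; see Remark \ref{rem:12B}.

The difficulty lies in the principal part of the input, which involves all the $\phi_{g^d}$ at all cusps. The proof in \cite{WW} rests on a general isomorphism between Jacobi forms and vector-valued forms \cite{WW22}, on Scheithauer's transformation formulas for eta quotients, and on a machine computation in discriminant groups of order up to $2\cdot144^2$. We use two observations instead.

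First, the transforms of the $\phi_{g^d}$ form a family indexed by $\ZZ^2$ which is periodic modulo $n$, up to explicit phases. Hence only one row of the input is needed for each divisor $c$ of $n$. For $c<n$ that row has no polar terms unless $g^c$ has level greater than $4$. Apart from $c=1$, this leaves eleven pairs $(g,c)$ in the whole group.

Second, the forms $\tilde T_g$ can be written in terms of the values of $\wp$ and $\vartheta/\eta^3$ at rational points $z=\alpha$ (for $23AB$ there is also a cusp form, which is needed only at the cusp $0$). Both functions have level one and no multiplier. Changing the cusp is therefore just the substitution $\alpha\mapsto\alpha(c\tau+d)$.

Several ingredients have precedents. The input is a finite Fourier transform of twisted sectors, as in \cite{DJS06,Car12,PV14,DHR22,WW22}. The periodicity is an explicit form, for cyclic groups, of the phase rules of generalized Mathieu moonshine \cite{GPRV13,PV15}. The expression of the Eisenstein part of $\tilde T_g$ by torsion values of $\wp$ appears in work of Pavlovic and Zwegers \cite{PZ26}, and the torsion values of $\vartheta/\eta^3$ are the classical Klein forms \cite{KL81}. Expansions at other cusps were computed for many classes in \cite{EH12}, and their constant terms are known from \cite{CD12b,PVZ17}. Beyond classical facts, our proof quotes only Borcherds' theorem, the product expansion of Igusa's form, and the defining formulas and multipliers of the $\tilde T_g$.

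Section 2 fixes notation and rewrites the twisted genera. Section 3 contains the proof, and Appendix A lists the divisors.

\section{Preliminaries}

\subsection{Modular forms for the Weil representation}
Write points of the Siegel upper half-space $\HH_2$ as $Z=\begin{psmallmatrix}\tau&z\\z&\omega\end{psmallmatrix}$. Let $L'$ be the lattice of functions
\begin{equation}\label{eq:lambda}
\lambda(Z)=a\det Z+l\tau+rz+m\omega-\frac bN\qquad(a,l,r,m,b\in\ZZ),
\end{equation}
with quadratic form $Q(\lambda)=r^2/4-lm-ab/N$. It is the dual of the sublattice $L\cong U(N)\oplus U\oplus A_1$ defined by $N|a$, $N|b$ and $2|r$. We label the cosets in $L'/L$ by $(a,b,r)\in(\ZZ/N)^2\times\ZZ/2$.

A \emph{weakly holomorphic modular form of weight $-\frac12$} for the Weil representation of $L$ is a tuple $F=(F_{a,b,r})$ of holomorphic functions on $\HH$, meromorphic at infinity, such that
\begin{align*}
F_{a,b,r}(\tau+1)&=\e\Big(\frac{ab}N-\frac{r^2}4\Big)F_{a,b,r}(\tau),\\
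F_{a,b,r}(-1/\tau)&=\frac{\e(1/8)}{N\sqrt{2\tau}}\sum_{a',b',r'}\e\Big(\frac{rr'}2-\frac{ab'+a'b}N\Big)F_{a',b',r'}(\tau).
\end{align*}
For $\lambda\in L'$ we denote by $c_F(\lambda)$ the coefficient of $q^{-Q(\lambda)}$ in $F_{a,b,r}$.

Put $\psi_{a,b}=\sum_{r\in\ZZ}F_{a,b,r}\,q^{r^2/4}\zeta^r$. Let $|$ denote the slash operator of weight $0$ and index $1$, and let $T=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$ and $S=\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}$. By the theta decomposition \cite[\S5]{EZ85}, the two laws above are equivalent to
\begin{equation}\label{eq:weil}
\psi_{a,b}|T=\e\Big(\frac{ab}N\Big)\psi_{a,b},\qquad
\psi_{a,b}|S=\frac1N\sum_{a',b'}\e\Big(-\frac{ab'+a'b}N\Big)\psi_{a',b'}.
\end{equation}

\subsection{Jacobi forms and their torsion values}
The weak Jacobi forms of level one in \eqref{eq:genus} are $\phi_{0,1}=\zeta+10+\zeta^{-1}+O(q)$ and $\phi_{-2,1}=\theta^2$, where
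$$
\theta(\tau,z)=\frac{\vartheta(\tau,z)}{\eta(\tau)^3}=(\zeta^{1/2}-\zeta^{-1/2})\prod_{j\ge1}\frac{(1-q^j\zeta)(1-q^j\zeta^{-1})}{(1-q^j)^2}.
$$
For $j\in\ZZ$ and $\gamma\in\SL_2(\ZZ)$ with bottom row $(c,d)$ we have
$$
\theta(\tau,z+j\tau)=(-1)^j\e\big(-\tfrac12j^2\tau-jz\big)\theta(\tau,z),\qquad
\theta\Big(\gamma\tau,\frac z{c\tau+d}\Big)=\e\Big(\frac{cz^2}{2(c\tau+d)}\Big)\frac{\theta(\tau,z)}{c\tau+d}.
$$
The Weierstrass function is a meromorphic Jacobi form of weight $2$ and index $0$, with expansion
$$
\frac{\wp(\tau,z)}{(2\pi i)^2}=\frac1{12}+\sum_{j\in\ZZ}\frac{q^j\zeta}{(1-q^j\zeta)^2}-2\sum_{j\ge1}\frac{q^j}{(1-q^j)^2}.
$$
For rational $0<\alpha<1$ we define forms of weights $2$ and $1$ by
$$
P_\alpha(\tau)=\frac{\wp(\tau,\alpha)}{(2\pi i)^2},\qquad
K_\alpha(\tau)=\frac i{\theta(\tau,\alpha)}=\frac1{2\sin\pi\alpha}\prod_{j\ge1}\frac{(1-q^j)^2}{1-2\cos(2\pi\alpha)q^j+q^{2j}}.
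$$
Given integers $c>0$ and $d$, we use the variables
\begin{equation}\label{eq:xy}
x^\nu=\e\big(\nu(\tau+d/c)\big),\qquad y=\e(d/c),\qquad\text{so that }q=x/y.
\end{equation}

\begin{lemma}\label{lem:torsion}
Let $\gamma\in\SL_2(\ZZ)$ have bottom row $(c,d)$ with $c>0$. Write $c\alpha=j+\beta$ with $j\in\ZZ$ and $0\le\beta<1$, and put $w=y^jx^\beta$. Then
\begin{align*}
P_\alpha|_2\gamma&=\frac1{12}+\frac w{(1-w)^2}+\frac{q/w}{(1-q/w)^2}+O(q),\\
K_\alpha|_1\gamma&=-i(-1)^jy^{j(j+1)/2}\,\frac{x^{\beta(1-\beta)/2}}{(1-w)(1-q/w)}\,\big(1+O(q)\big).
\end{align*}
\end{lemma}

\begin{proof}
Put $\sigma=\tau+d/c$ and $z=\beta\sigma+jd/c$. Then $\e(z)=w$ and $\alpha(c\tau+d)=z+j\tau$. This is not a lattice point, so $w\ne1$. The first formula follows at once. For the second, we have
$$
(c\tau+d)\,\theta(\gamma\tau,\alpha)=(-1)^j\e\big(\tfrac12(j+\beta)^2\sigma-\tfrac12j^2\tau-jz\big)\,\theta(\tau,z)
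$$
and $\theta(\tau,z)=-\e(-z/2)(1-w)(1-q/w)(1+O(q))$. The two arguments of $\e$ add up to $\frac12\beta(\beta-1)\sigma-\frac12j(j+1)d/c$.
\end{proof}

\subsection{Siegel modular forms and Borcherds products}\label{sec:borcherds}
A matrix $M=\begin{psmallmatrix}A&B\\C&D\end{psmallmatrix}\in\Sp_4(\RR)$ acts on $L\otimes\RR$ by the isometry $\lambda(Z)\mapsto\det(CZ+D)\lambda(M\cdot Z)$. This is the usual identification of Siegel modular forms of degree two with orthogonal modular forms of signature $(3,2)$. The action replaces
$$
\det Z,\quad Z,\quad 1\qquad\text{by}\qquad\det(AZ+B),\quad(AZ+B)\operatorname{adj}(CZ+D),\quad\det(CZ+D).
$$
Hence $M\in\Gamma_0^{(2)}(N)$ preserves $L'$ and multiplies $a$ and $b$ modulo $N$ by $\det A$ and $\det D$, which are inverse to each other modulo $N$. As $Q$ is preserved, so is the parity of $r$. Thus $M$ acts on $L'/L$ by
\begin{equation}\label{eq:units}
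(a,b,r)\mapsto(ua,u^{-1}b,r),\qquad u=\det A.
\end{equation}
If $Q(\lambda)>0$, the zero set of $\lambda$ in $\HH_2$ is the \emph{Humbert surface} $H(\lambda)$.

\begin{theorem}[{\cite[Theorem 13.3]{Bor98}, \cite[Theorem 3.22]{Bru02}}]\label{th:borcherds}
Let $F$ be a weakly holomorphic modular form of weight $-\frac12$ for the Weil representation of $L$. Suppose that $c_F(0)\in2\ZZ$ and that $c_F(\lambda)\in\ZZ$ whenever $Q(\lambda)>0$. Then there is a meromorphic function $\Borch(F)$ on $\HH_2$ with the following properties.
\begin{enumerate}
\item It is modular of weight $c_F(0)/2$, with a character, for the group of all $M$ that preserve $L$ and fix $F$.
\item Its divisor is $\sum c_F(\lambda)H(\lambda)$, summed over all $\lambda\in L'/\pm1$ with $Q(\lambda)>0$.
\item On each Weyl chamber $W$, for $\operatorname{Im}Z$ large,
$$
\Borch(F)(Z)=\e(\varrho(Z))\prod_\lambda\big(1-\e(\lambda(Z))\big)^{c_F(\lambda)}.
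$$
Here $\lambda$ runs over the vectors with $a=0$ and $0\le b<N$ whose imaginary part is positive on $W$. The linear form $\varrho$ depends only on $W$ and on the Jacobi form $\sum_b\psi_{0,b}$.
\end{enumerate}
\end{theorem}

The Weyl chambers are cut out by the walls $\operatorname{Im}\lambda=0$ with $a=0$, $Q(\lambda)>0$ and $c_F(\lambda)\ne0$. We have used Bruinier's integrality hypothesis. He states (1) for the discriminant kernel. For the other $M$, the quotient $(\Borch(F)|M)/\Borch(F)$ has trivial divisor, so it is constant by Koecher's principle.

For $N=1$ and $\psi_{0,0}=2\phi_{0,1}$ one obtains Igusa's form. The ordering in \eqref{eq:product} then defines a Weyl chamber, on which $\e(\varrho(Z))=q\zeta s$ \cite{GN97}.

\subsection{The Mathieu group and the twisted genera}\label{sec:M24}
We take the cycle shapes and the forms $\tilde T_g$ from \cite[\S\S1--2]{CD12}; they are also listed in \cite[Table 1]{PZ26}. The genus $\phi_g$ depends only on the cycle shape of $g$, so $\phi_{g^k}$ depends only on $\gcd(k,n)$. It satisfies
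\begin{gather}
\phi_g=2\zeta+(\chi(g)-4)+2\zeta^{-1}+O(q),\label{eq:first}\\
\phi_g|\gamma=\e(cd/N)\,\phi_g\qquad\text{for }\gamma=\begin{psmallmatrix}*&*\\c&d\end{psmallmatrix}\in\Gamma_0(n)\label{eq:multiplier}
\end{gather}
(see \cite[Proposition 2.1]{CD12} or \cite[(1.1)]{PZ26}). For the identity, $\tilde T_g=0$ and $\phi_g=2\phi_{0,1}$.

The other classes with $h=1$ are $2A$, $3A$, $4B$, $5A$, $6A$, $7AB$, $8A$, $11A$, $14AB$, $15AB$, $23AB$. Their shapes are
\begin{gather*}
1^82^8,\quad1^63^6,\quad1^42^24^4,\quad1^45^4,\quad1^22^23^26^2,\quad1^37^3,\quad1^22^14^18^2,\\
1^211^2,\quad1^12^17^114^1,\quad1^13^15^115^1,\quad1^123^1.
\end{gather*}
Let $\Lambda_k=\frac k{24}(kE_2(k\tau)-E_2(\tau))$. The expansion of $\wp$ gives $\Lambda_k=-\frac12\sum_{0<j<k}P_{j/k}$. With $\mu$ and $\varphi$ the functions of M\"obius and Euler, the tabulated forms for these classes are
\begin{equation}\label{eq:typeI}
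\tilde T_g=\frac{2\chi(g)}{\varphi(n)}\Big(\sum_{k|n}\mu(n/k)\Lambda_k-nf_n\Big)
=-\frac{2\chi(g)}{\varphi(n)}\Big(\frac12\sum_{\substack{0<u<n\\(u,n)=1}}P_{u/n}+nf_n\Big).
\end{equation}
Here $f_n=0$ for $n\le8$. Writing $[\prod k^{r_k}]$ for $\prod\eta(k\tau)^{r_k}$, the remaining $f_n\in S_2(\Gamma_0(n))$ are
\begin{align*}
f_{11}&=[1^211^2]=q-2q^2+\cdots,&f_{14}&=[1^12^17^114^1]=q-q^2-2q^3+\cdots,\\
f_{15}&=[1^13^15^115^1]=q-q^2-q^3+\cdots,&f_{23}&=q+3q^2-7q^3-4q^4+6q^5+\cdots.
\end{align*}
For these $n$ the quotient of $X_0(n)$ by the Fricke involution has genus zero, so
\begin{equation}\label{eq:fricke}
nf_n|_2S=-f_n(\tau/n).
\end{equation}

For $h>1$ the forms $\tilde T_g$ are given by eta quotients of weight $2$, which we convert by factoring a rational function. If $\prod_k(1-X^k)^{r_k}=(1-X)^4\prod_\alpha(1-2\cos(2\pi\alpha)X+X^2)^{-e_\alpha}$, then
\begin{equation}\label{eq:convert}
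\Big[\prod k^{r_k}\Big]=\prod_kk^{-r_k/2}\cdot\eta^{\sum kr_k}\prod_\alpha K_\alpha^{e_\alpha}.
\end{equation}
To see this, take the product over $X=q^j$, and let $X\to1$ to identify the constant. We obtain the following table.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|r@{\;=\;}l}
g&\text{shape}&\multicolumn{2}{c}{\tilde T_g}\\\hline
2B&2^{12}&2[1^82^{-4}]&8K_{1/2}^2\\
3B&3^8&2[1^63^{-2}]&6K_{1/3}^2\\
4A&2^44^4&2[2^84^{-4}]&2K_{1/4}^4/K_{1/2}^2\\
4C&4^6&2[1^42^24^{-2}]&4K_{1/4}^2\\
6B&6^4&2[1^22^23^26^{-2}]&2K_{1/6}^2\\
10A&2^210^2&2[1^32^15^110^{-1}]&2K_{1/10}K_{3/10}\\
12A&2^14^16^112^1&2[1^32^{-1}3^{-1}4^26^312^{-2}]&K_{1/12}^2K_{5/12}^2/(K_{1/2}K_{1/6})\\
12B&12^2&2[1^42^{-1}4^16^112^{-1}]&2K_{1/12}K_{5/12}\\
21AB&3^121^1&\frac73[1^33^{-1}7^321^{-1}]-\frac13[1^63^{-2}]&K_{1/3}^2(R-1)
\end{array}
$$
In the last row,
$$
R=\frac{K_{1/21}K_{2/21}K_{4/21}K_{5/21}K_{8/21}K_{10/21}}{(K_{1/7}K_{2/7}K_{3/7})^2}.
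$$

In every class, $h$ divides $12$ and all cycle lengths. If $h\ge3$, then $n=h$ or $(n,h)=(21,3)$.

\begin{lemma}\label{lem:powers}
If $g^k$ has order $n'$ and level $N'$, then $k^2/N\equiv1/N'\pmod{\frac1{n'}\ZZ}$.
\end{lemma}

\begin{proof}
Put $k_0=\gcd(k,n)$, $f=k/k_0$ and $k_1=k_0/\gcd(k_0,h)$. Then $n'=n/k_0$, and the shortest cycle of $g^k$ has length $h'=h/\gcd(k_0,h)$. Since $n'k^2/N=f^2k_1/h'$, we need $f^2k_1\equiv1\bmod h'$. The integer $f$ is prime to $n'$ and hence to $h'$. As $h'|12$, this gives $f^2\equiv1\bmod h'$. The integer $k_1$ is prime to $h'$ and divides $n/h$. So either $h'\le2$, or $k_1=1$, or $(k_1,h')=(7,3)$. In each case $k_1\equiv1\bmod h'$.
\end{proof}

\section{Proof of the main theorem}

\subsection{The input}
Fix $g$. Write a row vector $v\in\ZZ^2$ as $v=(0,k)\gamma$ with $k\ge0$ and $\gamma\in\SL_2(\ZZ)$, and put
\begin{equation}\label{eq:sector}
\phi_v=\phi_{g^k}|\gamma=\frac{\chi(g^k)}{12}\,\phi_{0,1}+(\tilde T_{g^k}|_2\gamma)\,\phi_{-2,1}.
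\end{equation}
This is well defined: for $k>0$ the matrix $\gamma$ is unique up to a power of $T$ on the left, and for $k=0$ the form has level one. Clearly $\phi_v|\gamma=\phi_{v\gamma}$ for all $v$ and $\gamma$.

\begin{lemma}\label{lem:period}
For $v,v'\in\ZZ^2$ we have $\phi_{v+nv'}=\e(-\det(v,v')/h)\,\phi_v$. In particular, $\phi_v$ depends only on $v$ modulo $N$.
\end{lemma}

\begin{proof}
The claim is invariant under $\SL_2(\ZZ)$, so we may take $v=(0,j)$ with $j\ge0$. Write $v+nv'=k(c,d)$ with $k\ge0$ and $\gcd(c,d)=1$. Then $\gcd(k,n)=\gcd(j,n)$, so $\phi_{g^k}=\phi_v$. Since $n|kc$, the order $n'$ of $g^k$ divides $c$. By \eqref{eq:multiplier} and Lemma \ref{lem:powers},
$$
\phi_{v+nv'}=\e(cd/N')\,\phi_v=\e(k^2cd/N)\,\phi_v.
$$
Finally, $k^2cd/N=v'_1(j+nv'_2)/h\equiv jv'_1/h\bmod\ZZ$, and $jv_1'=-\det(v,v')$.
\end{proof}

For $a,b\in\ZZ/N$ define
\begin{equation}\label{eq:fourier}
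\psi_{a,b}=\frac1N\sum_{d\bmod N}\e(-bd/N)\,\phi_{(a,d)},\qquad\text{so that}\qquad\phi_{(a,d)}=\sum_{b\bmod N}\e(bd/N)\,\psi_{a,b}.
\end{equation}
The relations $\phi_{(a,d)}|T=\phi_{(a,a+d)}$ and $\phi_{(a,d)}|S=\phi_{(d,-a)}$ give \eqref{eq:weil}. So the theta decompositions of the $\psi_{a,b}$ form a modular form $F_g$ for the Weil representation of $L$. This is the form \emph{attached to the family} $(\phi_{g^d})_{d|N}$. It is the input used in \cite{WW}, where our coset $(a,b,r)$ is written $(-b/N,r/2,a/N)$.

\begin{lemma}\label{lem:symmetry}
We have $\psi_{a,b}=0$ unless $h|a+b$. Moreover $\psi_{a+n,b+n}=\psi_{a,b}$, and $\psi_{ua,b}=\psi_{a,ub}$ for every $u$ prime to $n$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:period} gives $\phi_{(a,d+n)}=\e(-a/h)\phi_{(a,d)}$ and $\phi_{(a+n,d)}=\e(d/h)\phi_{(a,d)}$. We also have $\phi_{(ua,ud)}=\phi_{(a,d)}$, because $\phi_{g^{uk}}=\phi_{g^k}$. Inserting these three identities in \eqref{eq:fourier} proves the three claims.
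\end{proof}

\subsection{The principal part}
Write $\{\cdot\}$ for the fractional part. By \eqref{eq:sector}, no negative power of $q$ occurs in $\psi_{a,b}$. Hence $F_{a,b,0}$ has no polar term, and $F_{a,b,1}$ has at most one, namely
$$
\kappa(a,b)\,q^{\{ab/N\}-1/4}.
$$
Here $\kappa(a,b)$ is the coefficient of $q^{\{ab/N\}}\zeta$ in $\psi_{a,b}$ if $\{ab/N\}<\frac14$, and $\kappa(a,b)=0$ otherwise.

\begin{proposition}\label{prop:polar}
The numbers $\kappa(a,b)$ are the integers given in Appendix A.
\end{proposition}

\begin{proof}
By \eqref{eq:first} and \eqref{eq:fourier}, $\kappa(0,0)=2$ and $\kappa(0,b)=0$ for $b\ne0$. Lemma \ref{lem:symmetry} now gives rules (a) and (b) of Appendix A. It remains to find $\kappa(c,b)$ for the divisors $c<n$ of $n$. We collect these numbers in
$$
G_{g,c}(x,y)=\sum_{b=0}^{N-1}\kappa(c,b)\,x^{\{cb/N\}}\,y^{\lfloor cb/N\rfloor}.
$$
Let $d\in\ZZ$, put $k=\gcd(c,d)$, and let $\gamma$ have bottom row $(c/k,d/k)$. Compare the coefficients of $\zeta$ in the expressions \eqref{eq:sector} and \eqref{eq:fourier} for $\phi_{(c,d)}$. In the variables \eqref{eq:xy} this gives
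\begin{equation}\label{eq:key}
\frac{\chi(g^k)}{12}+\tilde T_{g^k}|_2\gamma=G_{g,c}(x,y)+O(q^{1/4}).
\end{equation}
Since $G_{g,c}$ has degree less than $c$ in $y$, it is determined by its values at the $c$-th roots of unity. The variables $x$ and $y$ depend only on $d/c$. So \eqref{eq:key} shows that $G_{g,c}$ and $G_{g^k,c/k}$ agree when $y$ has order $c/k$, and it is enough to evaluate the left side of \eqref{eq:key} for $k=1$ and all $g$.

\smallskip
\emph{Step 1: the cusp $0$.} Let $c=1$ and $N>4$. We take $\gamma=S$, so that $x=q$ and $y=1$.

Suppose $h=1$ and put $X=q^{1/n}$. By \eqref{eq:typeI}, \eqref{eq:fricke} and Lemma \ref{lem:torsion},
$$
G_{g,1}=-\frac{2\chi(g)}{\varphi(n)}\big(\Sigma-f_n(\tau/n)\big)+O(q^{1/4}),\qquad\Sigma=\sum_{\substack{0<u<n\\(u,n)=1}}\frac{X^u}{(1-X^u)^2}.
$$
For $n=5,6,7,8$ only the term $X$ of $\Sigma$ matters, and $G_{g,1}=-2X,\,-2X,\,-X,\,-X$. For the other orders we find:
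$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|l}
n&2\chi(g)/\varphi(n)&\Sigma\text{ up to }O(q^{1/4})&G_{g,1}\\\hline
11&2/5&X+3X^2&-2X^2\\
14&1/3&X+2X^2+4X^3&-X^2-2X^3\\
15&1/4&X+3X^2+3X^3&-X^2-X^3\\
23&1/11&X+3X^2+4X^3+7X^4+6X^5&-X^3-X^4
\end{array}
$$

Suppose $h>1$. For $\alpha\le\frac12$, Lemma \ref{lem:torsion} reads $K_\alpha|_1S=-iq^{\alpha(1-\alpha)/2}(1-q^\alpha)^{-1}(1+O(q^{1/2}))$. In particular $R|_0S=q^{-2/21}(1+q^{1/21}+2q^{2/21}+\cdots)$. The table in \S\ref{sec:M24} gives the following values of $G_{g,1}$:
\begin{align*}
3B&:\ -6q^{2/9},&4A&:\ -2q^{1/8},&4C&:\ -4q^{3/16},\\
6B&:\ -2q^{5/36},&10A&:\ -2q^{3/20},&12A&:\ -q^{3/24}-2q^{5/24},\\
12B&:\ -2q^{23/144}-2q^{35/144},&21AB&:\ -q^{8/63}-q^{11/63}-q^{14/63}.
\end{align*}

\emph{Step 2: the cases where $c>1$ and $g^c$ has level greater than $4$.} Let $n'=n/c$ and $N'$ be the order and level of $g^c$. If $\kappa(c,b)\ne0$, then $b\equiv-c\bmod h$ by Lemma \ref{lem:symmetry}. So, by Lemma \ref{lem:powers}, the exponents of $x$ in $G_{g,c}$ lie in
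\begin{equation}\label{eq:exponents}
-\frac{c^2}N+\frac cn\ZZ=-\frac1{N'}+\frac1{n'}\ZZ.
\end{equation}
The cycle shapes show that there are eleven pairs $(g,c)$ with $c>1$ and $N'>4$. For each of them, \eqref{eq:exponents} contains exactly one number $\nu$ with $0<\nu<\frac14$.

Write $\br t$ for $K_{t/c}|_1\gamma$. By Lemma \ref{lem:torsion}, its leading coefficient is
$$
-i\quad(0<t<1),\qquad\frac{iy}{1-y}\quad(t=1),\qquad iy\quad(1<t<2),\qquad-iy^3\quad(2<t<3).
$$
In particular $\br1=-i/2+O(q)$ if $c=2$, and $\br1^2=y/3+O(q)$ if $c=3$. In the next table, the series in the fifth column begins with a multiple of $x^\nu$, whose coefficient is in the sixth column. This is the value of $x^{-\nu}G_{g,c}$ at a primitive $c$-th root of unity $y$. The value at $y=1$ comes from Step 1 applied to $g^c$.
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c|c|l}
g&c&g^c&\nu&\chi(g)/12+\tilde T_g|_2\gamma&y\text{ primitive}&y=1&x^{-\nu}G_{g,c}\\\hline
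6B&2&3B&2/9&2\br{\frac13}^2&-2&-6&-4-2y\\
10A&2&5A&1/5&2\br{\frac15}\br{\frac35}&-2&-2&-2\\
12A&2&6A&1/6&\br{\frac16}^2\br{\frac56}^2/(\br1\br{\frac13})&-2&-2&-2\\
12A&3&4A&1/8&\br{\frac14}^2\br{\frac54}^2/(\br{\frac32}\br{\frac12})&y&-2&-1-y^2\\
12B&2&6B&5/36&2\br{\frac16}\br{\frac56}&-2&-2&-2\\
12B&3&4C&3/16&2\br{\frac14}\br{\frac54}&2y&-4&-2-2y^2\\
12B&4&3B&2/9&2\br{\frac13}\br{\frac53}&2y&-6&-2-2y^2-2y^3\\
14AB&2&7AB&1/7&\text{see (i)}&-1&-1&-1\\
15AB&3&5A&1/5&\text{see (ii)}&y&-2&-1-y^2\\
21AB&3&7AB&1/7&\text{see (iii)}&-1&-1&-1\\
21AB&7&3B&2/9&\text{see (iv)}&y^6&-6&-1-y-\dots-y^5
\end{array}
$$
The last column is the polynomial of degree less than $c$ with these values. For $c=4$ we also use the value $-2$ at $y=-1$, which comes from the row $(6B,2)$. The last four rows are obtained from Lemma \ref{lem:torsion} as follows.

(i) Here $y=-1$. By \eqref{eq:convert},
$$
14f_{14}=\frac{\eta^{24}}{K_{1/2}(K_{1/7}K_{2/7}K_{3/7})^2K_{1/14}K_{3/14}K_{5/14}}.
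$$
Under $\gamma$ the numerator begins with $q=-x$ and the denominator with $-\frac12x^{6/7}$. So $14f_{14}|_2\gamma=2x^{1/7}+\cdots$. Also $(P_{1/14}+P_{3/14}+P_{5/14})|_2\gamma=\frac14+x^{1/7}+\cdots$. By \eqref{eq:typeI}, the series begins with $-\frac13(1+2)x^{1/7}$.

(ii) Here $1+y+y^2=0$. By \eqref{eq:convert},
$$
15f_{15}=\frac{\eta^{24}}{(K_{1/3}K_{1/5}K_{2/5})^2K_{1/15}K_{2/15}K_{4/15}K_{7/15}}.
$$
Under $\gamma$ the numerator begins with $x/y$ and the denominator with $-\frac y3x^{4/5}$. So $15f_{15}|_2\gamma=-3yx^{1/5}+\cdots$. Also $(P_{1/15}+P_{2/15}+P_{4/15}+P_{7/15})|_2\gamma=\frac13+(1+y^{-1})x^{1/5}+\cdots$. By \eqref{eq:typeI}, the series begins with $-\frac14(-y-3y)x^{1/5}$.

(iii) Again $1+y+y^2=0$, and
$$
R|_0\gamma=\frac{\br{\frac17}\br{\frac27}\br{\frac47}\br{\frac57}\br{\frac87}\br{\frac{10}7}}{\big(\br{\frac37}\br{\frac67}\br{\frac97}\big)^2}
=1+(1+y-2y^{-1})x^{1/7}+\cdots=1-3y^{-1}x^{1/7}+\cdots.
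$$
Hence $\br1^2(R|_0\gamma-1)=-x^{1/7}+\cdots$.

(iv) The denominator of $R|_0\gamma$ has order $0$ and its numerator has positive order. Hence $\br{\frac73}^2(R|_0\gamma-1)=y^6x^{2/9}+\cdots$.

\smallskip
\emph{Step 3: the cases where $g^c$ has level at most $4$.} We claim that $G_{g,c}=0$. The set \eqref{eq:exponents} lies in $\frac1{N'}\ZZ$, so it does not meet the interval $(0,\frac14)$. It therefore suffices to show that $\chi(g)/12+\tilde T_g|_2\gamma$ has no constant term, for every $g$ and every $\gamma$ whose lower left entry $c$ is a divisor of $n$ less than $n$.

If $\alpha$ has denominator $n$, then $c\alpha\notin\ZZ$. By Lemma \ref{lem:torsion}, the constant terms of $P_\alpha|_2\gamma$ and $K_\alpha|_1\gamma$ are then $\frac1{12}$ and $0$. This settles all classes other than $4A$, $12A$ and $21AB$. For $(g,c)=(4A,2)$, $(12A,4)$, $(12A,6)$, the same lemma shows that $\tilde T_g|_2\gamma$ has order $\frac12$, $\frac13$, $\frac12$. All other cases of these three classes were expanded in Steps 1 and 2.

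\smallskip
The coefficient of $x^\nu y^j$ in $G_{g,c}$ is $\kappa(c,(j+\nu)N/c)$. This gives the table in Appendix A.
\end{proof}

\subsection{The lift}

\begin{proof}[Proof of Theorem \ref{mth}]
Let $F=F_g$. Its principal part is integral by Proposition \ref{prop:polar}. By \eqref{eq:first}, \eqref{eq:fourier} and the orbit-counting lemma,
$$
c_F(0)=\frac1N\sum_{d\bmod N}\big(\chi(g^d)-4\big)=\sum_tb_t-4.
$$
This is even, because $g$ is an even permutation of $24$ points. By \eqref{eq:units} and Lemma \ref{lem:symmetry}, the group $\Gamma_0^{(2)}(N)$ fixes $F$. So Theorem \ref{th:borcherds} gives a meromorphic Siegel modular form $\Borch(F)$ for this group, with the stated weight and divisor.

We compare its expansion with \eqref{eq:product}. We have $\sum_b\psi_{0,b}=2\phi_{0,1}$, and $\kappa(0,b)=0$ for $b\ne0$. So the Weyl chambers and the factor $\e(\varrho(Z))=q\zeta s$ are those of Igusa's form. Fix $(l,r,m)>0$ and let $\lambda_b=l\tau+rz+m\omega-b/N$. Then $c_F(\lambda_b)$ is the coefficient of $q^{lm}\zeta^r$ in $\psi_{0,b}$. Since $\sum_b\e(-kb/N)\psi_{0,b}=\phi_{(0,-k)}=\phi_{g^k}$, we obtain
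$$
\sum_{b\bmod N}c_F(\lambda_b)\log\big(1-\e(\lambda_b(Z))\big)=-\sum_{k\ge1}\frac{c_{g^k}(4lm-r^2)}k\,(q^l\zeta^rs^m)^k.
$$
Therefore $\Borch(F)=\Phi_g$.

If $N\le4$, all $\kappa(a,b)$ are nonnegative, so $\Phi_g$ is holomorphic. If $N>4$, let $b>0$ be minimal with $\kappa(1,b)\ne0$, and put $\lambda=\det Z+z-b/N$. This vector is primitive, so the order of $\Phi_g$ along $H(\lambda)$ is $\sum_{j\ge1}c_F(j\lambda)$. A term with $j>1$ can be nonzero only if $j$ is odd and $j^2Q(\lambda)\le\frac14$. The table shows that $Q(\lambda)=\frac14-\frac bN$ exceeds $\frac1{36}$ except for $3B$. In that case $Q(\lambda)=\frac1{36}$ and $c_F(3\lambda)=\kappa(3,6)=0$. So the order is always $\kappa(1,b)<0$, which proves (1).

The classes with some odd $b_t$ are $7AB$, $8A$, $12A$, $14AB$, $15AB$, $21AB$ and $23AB$. For these the pole just found is simple, so $\Phi_g$ is not a square. For all other classes every $\kappa(a,b)$ is even. Then the divisor of $\Phi_g$ is even, and a meromorphic square root exists because $\HH_2$ is simply connected. This proves (2).
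\end{proof}

\begin{remark}\label{rem:12B}
For $12B$, Appendix A of \cite{WW} has $\kappa(2,10)=\kappa(2,82)=-1$, whereas we find $-2$ and $0$. These are the only odd entries listed there for this class. One can see without Lemma \ref{lem:torsion} that the two numbers must differ. By \eqref{eq:key}, their difference is the coefficient of $x^{5/36}$ in $\tilde T_{12B}|_2\begin{psmallmatrix}1&0\\2&1\end{psmallmatrix}$. By the usual formula for the order of an eta quotient at a cusp, this series has order exactly
$$
\frac1{24}\sum_kr_k\frac{\gcd(2,k)^2}k=\frac1{24}\Big(4-2+1+\frac23-\frac13\Big)=\frac5{36}.
$$
A few polar terms are also not listed in \cite{WW}, for example those at $(a,b)=(2,22)$ for $6B$, $(3,9)$ for $12B$ and $(45,45)$ for $21AB$. They do not affect (1) or (2). These comparisons refer to the arXiv version of \cite{WW}; we have not compared the journal version.
\end{remark}

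\section*{Appendix A: Data for Theorem \ref{mth}}

With $\lambda$ as in \eqref{eq:lambda}, the divisor of $\Phi_g$ is
$$
\sum_{\substack{\lambda\in L'/\pm1,\ r\text{ odd}\\0<Q(\lambda)\le1/4}}\kappa(a,b)\,H(\lambda),
$$
where $\lambda$ need not be primitive. The function $\kappa$ on $(\ZZ/N)^2$ is given by three rules.
\begin{enumerate}
\item[(a)] If $n|a$, then $\kappa(a,b)=2$ for $b\equiv a\bmod N$, and $\kappa(a,b)=0$ otherwise.
\item[(b)] If $c=\gcd(a,n)<n$, choose $u$ prime to $n$ with $a\equiv uc\bmod n$. Then $\kappa(a,b)=\kappa(c,u(b-a+uc))$.
\item[(c)] For divisors $c<n$ of $n$, the nonzero values $\kappa(c,b)$ are those in the table. There are none for $1A$, $2A$, $2B$, $3A$ and $4B$.
\end{enumerate}
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|l}
g&n&N&\text{value of }\kappa\text{ and pairs }(c,b)\\\hline
3B&3&9&-6:\ (1,2)\\
4A&4&8&-2:\ (1,1)\\
4C&4&16&-4:\ (1,3)\\
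5A&5&5&-2:\ (1,1)\\
6A&6&6&-2:\ (1,1)\\
6B&6&36&-2:\ (1,5),(2,22);\qquad-4:\ (2,4)\\
7AB&7&7&-1:\ (1,1)\\
8A&8&8&-1:\ (1,1)\\
10A&10&20&-2:\ (1,3),(2,2)\\
11A&11&11&-2:\ (1,2)\\
12A&12&24&-1:\ (1,3),(3,1),(3,17);\qquad-2:\ (1,5),(2,2)\\
12B&12&144&-2:\ (1,23),(1,35),(2,10),(3,9),(3,105),(4,8),(4,80),(4,116)\\
14AB&14&14&-1:\ (1,2),(2,1);\qquad-2:\ (1,3)\\
15AB&15&15&-1:\ (1,2),(1,3),(3,1),(3,11)\\
21AB&21&63&-1:\ (1,8),(1,11),(1,14),(3,3),\text{ and }(7,2+9j)\text{ for }0\le j\le5\\
23AB&23&23&-1:\ (1,3),(1,4)
\end{array}
$$

\end{document}
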